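\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title[Morita classes of fixed rings]{Domains Morita equivalent to fixed rings of the Weyl algebra, and finite subgroups of Dixmier groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

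\begin{document}

\begin{abstract}
For every finite group $\Gamma$ of automorphisms of the first Weyl algebra $A$, we classify the domains Morita equivalent to the fixed ring $A^\Gamma$. We also classify, up to conjugacy, the finite groups of automorphisms of the domains Morita equivalent to $A$. The two problems turn out to be the same, and the answer is given by the fixed loci of $\Gamma$ on Calogero--Moser spaces. It is discrete for cyclic groups. For all other groups there are moduli of arbitrarily large dimension, and the components of the fixed loci are counted by a theta series.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\CC\langle x,y\rangle/(xy-yx-1)$ be the first Weyl algebra and let $G=\Aut A$. All algebras, homomorphisms and Morita equivalences are $\CC$-linear. By a theorem of Alev \cite{Al}, every finite subgroup of $G$ is conjugate to a subgroup $\Gamma\subset\SL_2(\CC)$, and by Alev, Hodges and Velez \cite{AHV} the fixed ring $A^\Gamma$ determines $\Gamma$. In another direction, Kouakou, and Berest and Wilson \cite{BW}, showed that the domains Morita equivalent to $A$ form a single sequence $D_0=A,D_1,D_2,\dots$, with one term for each Calogero--Moser space $\cC_n$. The groups $G_n=\Aut D_n$ are the \emph{Dixmier groups} of \cite{BEE}, where their Borel subgroups are classified.

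Which domains are Morita equivalent to $A^\Gamma$, and which finite groups act on $D_n$? For cyclic $\Gamma$, the first question was taken up by Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} by means of a transitivity theorem, which fails for the other groups. To our knowledge the first question has remained open for non-cyclic $\Gamma$, and so has the second. We answer both. The link between them is that a fixed ring remembers the action it came from.

\begin{theorem}\label{thm:lift}
Let $D,D'$ be domains Morita equivalent to $A$, and let $H\subset\Aut D$ and $H'\subset\Aut D'$ be finite groups. Every isomorphism $D^H\to D'^{H'}$ extends to an isomorphism $D\to D'$ which conjugates $H$ onto $H'$.
\end{theorem}

The group $G$ acts on $\cC_n$. Each point $c\in\cC_n$ determines an algebra $D_c\cong D_n$, on which the stabilizer of $c$ acts. This leads to the following classification.

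\begin{theorem}\label{thm:class}
Let $\Gamma\subset\SL_2(\CC)$ be finite, with normalizer $N_G(\Gamma)$ in $G$.
\begin{enumerate}
\item The map $c\mapsto D_c^\Gamma$ is a bijection from $\bigsqcup_{n\ge0}\cC_n^\Gamma/N_G(\Gamma)$ to the set of isomorphism classes of domains Morita equivalent to $A^\Gamma$.
\item Every finite subgroup of $G_n$ is isomorphic to some such $\Gamma$. The conjugacy classes of subgroups of $G_n$ isomorphic to $\Gamma$ are in bijection with $\cC_n^\Gamma/N_G(\Gamma)$.
\end{enumerate}
\end{theorem}

These orbit sets can be described completely. We write $\Theta_\Gamma[j]$ for the coefficient of $q^j$ in the theta series \eqref{eq:theta} of the root lattice attached to $\Gamma$.

\begin{theorem}\label{thm:orbits}
Let $\Gamma\ne1$. The fixed locus $\cC_n^\Gamma$ has exactly $\Theta_\Gamma[n-|\Gamma|k]$ components of dimension $2k$, for each $k\ge0$, and no others.
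\begin{enumerate}
\item If $\Gamma$ is cyclic of order $m$, then $\cC_n^\Gamma/N_G(\Gamma)$ is the finite set of $m$-core partitions $\kappa$ with $n-|\kappa|\in m\NN$, taken up to transposition.
\item If $\Gamma$ is not cyclic, then $\cC_n^\Gamma/N_G(\Gamma)$ is the quotient of the variety $\cC_n^\Gamma$ by the group $W_\Gamma=N_{\SL_2(\CC)}(\Gamma)/\Gamma$, which has order $1$, $2$ or $6$.
\end{enumerate}
\end{theorem}

Here $0\in\NN$. For non-cyclic $\Gamma$ the domains Morita equivalent to $A^\Gamma$ therefore depend on $2k$ continuous parameters, for every $k$, while those Morita equivalent to $A$ depend on a single integer. For the Dixmier groups we obtain the following statement.

\begin{theorem}\label{thm:which}
Every finite cyclic group embeds in every $G_n$. For non-cyclic $\Gamma$, let $\Sigma_\Gamma$ be the set of sums
\[
\tfrac12t(t+1)+2Ea+2Fb+2Vc,\qquad t,a,b,c\in\NN,
\]
with $(E,F,V)$ as in Table~\ref{tab:groups}. Then $\Gamma$ embeds in $G_n$ if and only if $n\in\Sigma_\Gamma$. There are uncountably many conjugacy classes of such subgroups if $n-|\Gamma|\in\Sigma_\Gamma$, and finitely many otherwise. In particular, $G_n$ has only countably many conjugacy classes of finite subgroups if and only if $n\le7$ or $n=10$.
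\end{theorem}

For instance, the binary icosahedral group acts faithfully on $D_n$ for all but $35$ values of $n$, the largest exception being $77$. Counting elements of finite order also shows that the groups $G_n$, $n\ge1$, have different first-order theories (Corollary~\ref{cor:elementary}). That they are pairwise non-isomorphic was proved in \cite{BEE}.

A related approach works with modules instead of algebras. The ring $A^\Gamma$ is one of the deformations of Kleinian singularities introduced by Crawley-Boevey and Holland \cite{CBH}. For generic parameters, the rank one projective modules over these algebras are parametrized by quiver varieties \cite{BGK,Esh}. This produces all the domains in a Morita class, as endomorphism rings, but it does not decide when two of them are isomorphic. That is the role of Theorem~\ref{thm:lift}. Its proof uses the extension $A^\Gamma\subset A$, and we make no claim about the deformations that are not Morita equivalent to $A^\Gamma$.

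\section{Reduction to linear groups}\label{sec:red}

In this section we recall how $G$ acts on the Calogero--Moser spaces, and we reduce both classification problems to subgroups of $\SL_2(\CC)$.

The variety $\cC_n$ is the quotient, by the free action of $\GL_n$, of the space of quadruples
\begin{equation}\label{eq:CM}
(X,Y,v,w)\in\End(\CC^n)^2\times\CC^n\times(\CC^n)^*,\qquad [X,Y]+I=vw.
\end{equation}
By theorems of Dixmier, Czerniakiewicz and Makar-Limanov, $G$ is also the group of automorphisms of $\CC\langle x,y\rangle$ fixing $xy-yx$, and the group of polynomial automorphisms of $\CC^2$ with Jacobian $1$. It is the amalgamated product of its affine subgroup and its triangular subgroup over their intersection. It acts on $\cC_n$ by substitution in $(X,Y)$.

We use the following results of Stafford \cite{St} and Berest--Wilson \cite{BW}; see \cite[Section 2]{BEE} for an exposition. An additive map $u$ of right $A$-modules is called $g$-\emph{semilinear} if $u(ma)=u(m)g(a)$.

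\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item There is a $G$-equivariant bijection $c\mapsto[M_c]$ from $\bigsqcup_n\cC_n$ to the isomorphism classes of nonzero right ideals of $A$. The group $G$ is transitive on each $\cC_n$.
\item Every domain Morita equivalent to $A$ is isomorphic to some $D_c=\End_A(M_c)$. The units of $D_c$ are the nonzero scalars.
\item The isomorphisms $D_c\to D_{c'}$ correspond bijectively to the elements $g\in G$ with $gc=c'$. The isomorphism attached to $g$ is conjugation by a $g$-semilinear bijection $M_c\to M_{c'}$, which is unique up to a scalar.
\end{enumerate}
\end{theorem}

Isomorphic finite subgroups of $\SL_2(\CC)$ are conjugate. So Alev's theorem and Theorem~\ref{thm:known} give the following.

\begin{proposition}\label{prop:pairs}
Let $D$ be a domain Morita equivalent to $A$, and let $H\subset\Aut D$ be finite. Then $(D,H)\cong(D_c,\Gamma)$ for some finite $\Gamma\subset\SL_2(\CC)$ and some $c$ fixed by $\Gamma$. Two pairs $(D_c,\Gamma)$ and $(D_{c'},\Gamma)$ are isomorphic if and only if $c'\in N_G(\Gamma)c$.
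\end{proposition}

\begin{lemma}\label{lem:norm}
Let $1\ne\Gamma\subset\SL_2(\CC)$ be finite.
\begin{enumerate}
\item If $\Gamma$ is the diagonal cyclic group $\mu_m$, then $N_G(\Gamma)$ is generated by the centralizer of $\Gamma$ and the map $(x,y)\mapsto(y,-x)$.
\item If $\Gamma$ is not cyclic, then $N_G(\Gamma)=N_{\SL_2(\CC)}(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $g\in N_G(\Gamma)$ fixes the origin, which is the only fixed point of $\Gamma$ on $\CC^2$. Taking derivatives there shows that $g\gamma g^{-1}$ has the same eigenvalues as $\gamma$. For a generator $\gamma$ of $\mu_m$ this gives $g\gamma g^{-1}=\gamma^{\pm1}$, which proves (1).

For (2), consider the Bass--Serre tree of the amalgam. The group $\Gamma$ fixes the vertex whose stabilizer is the affine group, and the edges at this vertex correspond to the points of $\mathbb P^1$. A non-cyclic $\Gamma$ fixes no point of $\mathbb P^1$, so this is its only fixed vertex. Hence $g$ fixes the vertex and is affine. It also fixes the origin, so it is linear.
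\end{proof}

We next identify the Morita class of $A^\Gamma$. Since $A$ is simple and has only scalar units, the skew group algebra $A\#\Gamma$ is simple and Morita equivalent to $A^\Gamma$ \cite{Mo}. Its modules are the $A$-modules with a semilinear action of $\Gamma$. By averaging, such a module is projective if and only if it is projective over $A$. Let $Q$ be the division ring of fractions of $A$.

\begin{proposition}\label{prop:morita}
If $c$ is fixed by $\Gamma$, then the action of $\Gamma$ on $D_c$ comes from a semilinear action on $M_c$. The domains Morita equivalent to $A^\Gamma$ are, up to isomorphism, exactly the rings $D_c^\Gamma$.
\end{proposition}

\begin{proof}
Choose a $\gamma$-semilinear bijection of $M_c$ for each $\gamma\in\Gamma$. These compose correctly up to a class in $H^2(\Gamma,\CC^*)$. This group vanishes, because the Sylow subgroups of $\Gamma$ are cyclic or generalized quaternion. So $M_c$ becomes a nonzero finitely generated projective $A\#\Gamma$-module. It is a generator because $A\#\Gamma$ is simple, and its endomorphism ring is $D_c^\Gamma$.

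Conversely, let $B=\End_{A\#\Gamma}(P)$ be a domain, with $P$ a progenerator. Since $B$ is a Noetherian domain, any two of its nonzero right ideals intersect nontrivially. The same then holds for submodules of $P$. The localization $Q\#\Gamma$ of $A\#\Gamma$ is simple Artinian, with simple module $Q$. Thus $P\otimes_AQ$ is a direct sum of copies of $Q$, and intersecting the summands with $P$ shows that there is only one. So $P$ has rank one over $A$. Hence $P\cong M_c$ for a point $c$ fixed by $\Gamma$, and $B\cong D_c^\Gamma$.
\end{proof}

\section{Lifting isomorphisms of fixed rings}\label{sec:lift}

In this section we prove Theorem~\ref{thm:lift}. In characteristic $p$ the algebra $D$ has a large centre, and $D$ can be recovered from $D^H$ by passing to a covering space. The study of fixed rings through coverings of the centre is due to Tikaradze \cite{Ti}. We return to characteristic zero by a uniform degree bound, as Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK} do for endomorphisms of Weyl algebras.

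Put $B=D^H$ and $B'=D'^{H'}$, and let $f\colon B\to B'$ be an isomorphism. By Section~\ref{sec:red}, $D=\End_A(M)$, where $M$ is a projective $A\#\Gamma$-module of rank one over $A$ and $\Gamma\cong H$ is linear. Write $M$ as a summand of $W\otimes A$, where $W$ is a sum of copies of the regular representation. Let $\mathcal E=\End(W)\otimes A$, with the diagonal action of $\Gamma$. Then
\[
D=e\,\mathcal E\,e,\qquad B=e\,\mathcal E^\Gamma e,
\]
for an idempotent matrix $e\in\mathcal E^\Gamma$ of rank one over $Q$. For a matrix $d\in\mathcal E$, let $|d|$ be the largest total degree in $x,y$ of its entries. We use the same notation, with primes, for $D'$.

Let $R\subset\CC$ be a finitely generated ring containing $1/(2|\Gamma||\Gamma'|)$, the matrix entries of $\Gamma$ and $\Gamma'$, and the coefficients of $e$ and $e'$. The formulas above define algebras $\mathcal E_T$, $D_T$ and $B_T$ over any commutative $R$-algebra $T$. The last two are direct summands of the free $T$-module $\mathcal E_T$, and their formation commutes with base change.

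\begin{lemma}\label{lem:spread}
After enlarging $R$, the following statements and their primed versions hold.
\begin{enumerate}
\item $B_R$ and $D_R$ are finitely generated $R$-algebras, and $f(B_R)=B'_R$.
\item There are generators $d_1,\dots,d_s$ of $D_R$ satisfying relations
\[
d_i^N=\sum_{j<N}d_i^{\,j}\,b_{ij},\qquad b_{ij}\in B_R.
\]
\item For every homomorphism from $R$ to a field $k$, the matrix $e$ has rank one over the division ring of fractions $Q_k$ of $A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebras $\mathcal E_R$ and $\mathcal E_R^\Gamma$ are finitely generated, because their associated graded algebras are finite modules over $R[x,y]^\Gamma$. The algebra $\mathcal E^\Gamma=\End_{A\#\Gamma}(W\otimes A)$ is simple, so $1=\sum s_iet_i$ with $s_i,t_i\in\mathcal E^\Gamma$. We may assume that $s_i$ and $t_i$ are defined over $R$. Inserting this expression between the letters of a word in the generators shows that both corner algebras are finitely generated. It remains to adjoin the coefficients of the images of finitely many generators under $f$ and $f^{-1}$.

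(2) The ring $B$ is Noetherian and $D$ is a finitely generated right $B$-module \cite{Mo}. So the chain of submodules $\sum_{j<N}d_i^{\,j}B$ stabilizes. We adjoin the coefficients of the $b_{ij}$.

(3) Choose a nonzero column $e_{j_0}$ of $e$. Since $e$ has rank one, the Ore condition gives $0\ne a\in A$ and $a_j\in A$ such that $e_ja=e_{j_0}a_j$ for every column $e_j$. Adjoin their coefficients, and invert one nonzero coefficient of $a$ and one of $e_{j_0}$.
\end{proof}

In the next two lemmas, $k$ is an algebraic closure of the residue field of a maximal ideal of $R$. Its characteristic $p$ is positive and does not divide $2|\Gamma||\Gamma'|$.

\begin{lemma}\label{lem:modp}
The isomorphism $f_k\colon B_k\to B'_k$ extends to an isomorphism $\varphi\colon D_k\to D'_k$, which is equivariant for some group isomorphism $\theta\colon\Gamma\to\Gamma'$.
\end{lemma}

\begin{proof}
The algebra $A_k$ is Azumaya over its centre $Z=k[x^p,y^p]$. Hence so are $\mathcal E_k$ and its nonzero corner $D_k$. For odd $p$ we have $(ax+by)^p=a^px^p+b^py^p$, so $\Gamma$ acts on the plane $\Spec Z$ through a subgroup of $\SL_2(k)$. Since $p\nmid|\Gamma|$, this action is faithful, and it is free away from the origin.

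Let $U\subset\Spec Z$ be the locus where the action is free, and let $\pi\colon U\to X=U/\Gamma$ be the quotient map. As $\Gamma$ contains no pseudo-reflections, $X$ is exactly the smooth locus of $\Spec Z^\Gamma$. Let $\mathcal B$ be the sheaf of algebras on $X$ defined by $B_k$. By Galois descent, $\pi^*\mathcal B$ is the restriction of $D_k$ to $U$. The $Z$-module $D_k$ is locally free and the complement of $U$ is at most a point, so
\begin{equation}\label{eq:recover}
D_k=H^0(U,\pi^*\mathcal B).
\end{equation}
In particular, a central element of $B_k$ is central in $D_k$. The centre of $B_k$ is therefore $Z^\Gamma$.

It follows that $f_k$ identifies $(X,\mathcal B)$ with $(X',\mathcal B')$. We thus have two connected \'etale Galois covers $U\to X$ and $U'\to X$, both of degree prime to $p$. The $\Gamma'$-torsor $U\times_XU'\to U$ extends over the plane by purity of the branch locus. It is then trivial, because the maximal prime-to-$p$ quotient of $\pi_1(\mathbb A^2_k)$ is trivial. So there is a morphism $U\to U'$ over $X$, and by symmetry there is one in the other direction. The covers are therefore isomorphic. An isomorphism between them identifies their groups of deck transformations, and by \eqref{eq:recover} it induces the required $\varphi$.
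\end{proof}

\begin{lemma}\label{lem:bound}
There is a constant $C$, independent of $k$, such that $|\varphi(d_i)|\le C$ and $|\varphi^{-1}(d'_i)|\le C$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spread}(3), over $Q_k$ we can write $e'=(\alpha_i\beta_j)_{ij}$, and $e'^2=e'$ gives $\sum\beta_j\alpha_j=1$. Every $d\in D'_k$ then has the form $(\alpha_i\,\hat d\,\beta_j)_{ij}$ for a unique $\hat d\in Q_k$, and $d\mapsto\hat d$ is a ring homomorphism. The total degree extends from $A_k$ to $Q_k$. Put $\nu(d)=\deg\hat d$. Then
\[
\nu(d\tilde d)=\nu(d)+\nu(\tilde d),\qquad \nu(d+\tilde d)\le\max\{\nu(d),\nu(\tilde d)\}.
\]
The $(i,j)$ entry of $d$ has degree $\nu(d)+\deg e'_{ij}$. Consequently
\[
\nu(d)\le|d|\le\nu(d)+|e'|,
\]
where $|e'|$ may be computed over $R$.

Let $C_0\ge0$ bound all the numbers $|f(b_{ij})|$, computed over $R$. Apply $\varphi$ to the relation in Lemma~\ref{lem:spread}(2). For some $j<N$ we get
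\[
N\,\nu(\varphi(d_i))\le j\,\nu(\varphi(d_i))+C_0.
\]
So $\nu(\varphi(d_i))\le C_0$, and $|\varphi(d_i)|\le C_0+|e'|$. The argument for $\varphi^{-1}$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $\epsilon_\lambda$ run through the monomial basis of the matrices of degree at most $C$ in $\mathcal E_R$, and put $w_\lambda=e\epsilon_\lambda e$. Define $w'_\lambda$ in the same way. For a group isomorphism $\theta\colon\Gamma\to\Gamma'$, let $\mathcal X_\theta(T)$ be the set of tuples $(c_{i\lambda},c'_{i\lambda})$ in $T$ such that the assignments
\[
d_i\mapsto\sum_\lambda c_{i\lambda}w'_\lambda,\qquad d'_i\mapsto\sum_\lambda c'_{i\lambda}w_\lambda
\]
define mutually inverse $\theta$-equivariant homomorphisms between $D_T$ and $D'_T$ which extend $f_T^{\pm1}$.

Each of these requirements is a set of polynomial equations over $R$ in the finitely many unknowns. Indeed, the relations among the $d_i$ are defined over $R$; every element of $D_R$ is a fixed noncommutative polynomial in the $d_i$; and equalities can be tested in the free modules $\mathcal E_T$ and $\mathcal E'_T$. So $\mathcal X=\bigsqcup_\theta\mathcal X_\theta$ is a scheme of finite type over $R$.

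By Lemmas~\ref{lem:modp} and~\ref{lem:bound}, the image of $\mathcal X\to\Spec R$ contains every closed point. The image is constructible and the closed points are dense, so it contains the generic point. Hence $\mathcal X$ has a point over the inclusion $R\subset\CC$. This point is the desired isomorphism.
\end{proof}

\section{Components of the fixed loci}\label{sec:fixed}

We now enumerate the components of $\cC_n^\Gamma$. The decomposition into quiver varieties goes back to Nakajima \cite{Na}, and for Calogero--Moser spaces it is studied by Paegelow \cite{Pa}. The count by a theta series is the one used for Hilbert schemes of points by Bryan and Gyenge \cite{BG} and by Kamenova, Mongardi and Oblomkov \cite{KMO}. We include the short argument in the form that we need.

Let $\Gamma\ne1$. Let $\rho_0=1,\rho_1,\dots,\rho_r$ be its irreducible representations, and put $\delta_j=\dim\rho_j$. The lattice $\ZZ^{r+1}$ carries the Cartan form of the McKay graph. This form is positive semidefinite, with radical spanned by $\delta=(\delta_j)$. Let $L\subset\ZZ^{r+1}$ be the finite root lattice, given by the vanishing of the $0$-th coordinate. We set
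\begin{equation}\label{eq:theta}
\Theta_\Gamma(q)=\sum_{\bm\in L}q^{\frac{|\Gamma|}{2}(\bm,\bm)+\sum_jm_j\delta_j}=\sum_j\Theta_\Gamma[j]\,q^j .
\end{equation}

Suppose that a quadruple \eqref{eq:CM} represents a point of $\cC_n^\Gamma$. Since $\GL_n$ acts freely, there is a unique representation of $\Gamma$ on $\CC^n$ for which $v$ and $w$ are invariant and the pair $(X,Y)$ is equivariant. Its isomorphism class $\sum d_j\rho_j$ is locally constant on $\cC_n^\Gamma$. Let $\cC(\bd)$ be the open and closed subset on which this class is $\bd=(d_j)$. The centralizer of $\Gamma$ in $G$ preserves each $\cC(\bd)$, because an equivariant substitution does not change the representation.

\begin{proposition}\label{prop:comp}
Write $\bd=d_0\delta+\bm$ with $\bm\in L$, and put $k=d_0-\frac12(\bm,\bm)$. Then $\cC(\bd)$ is nonempty if and only if $k\ge0$. In that case it is irreducible of dimension $2k$.
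\end{proposition}

\begin{proof}
Add to the McKay graph a vertex $\infty$ joined to the vertex $0$. By \cite{CBH}, equivariant solutions of \eqref{eq:CM} are the representations of dimension $\alpha=(1,\bd)$ of the deformed preprojective algebra of this graph. Up to an overall sign, its parameter is $\lambda_j=\delta_j$ and $\lambda_\infty=-n$.

A dimension vector $\beta\ne0$ with $\beta_\infty=0$ has $\lambda\cdot\beta>0$. So $\alpha$ is not a sum of two or more dimension vectors orthogonal to $\lambda$, and all these representations are simple. By \cite[Theorem 1.2]{CB}, they then exist if and only if $\alpha$ is a root. In that case they form an irreducible variety whose quotient has dimension $2-(\alpha,\alpha)=2k$.

A root satisfies $(\alpha,\alpha)\le2$, which means $k\ge0$. Conversely, the translations in the affine Weyl group of the McKay graph preserve $k$ and act transitively on the vectors $\bm$. So it suffices to see that $(1,k\delta)$ is a root for $k\ge0$. For $k=0$ it is a simple root. For $k=1$ its reflection at $\infty$ is $\delta$. For $k\ge2$ it lies in the fundamental region.
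\end{proof}

In this notation
\begin{equation}\label{eq:n}
n=\sum_jd_j\delta_j=|\Gamma|k+\tfrac{|\Gamma|}{2}(\bm,\bm)+\sum_jm_j\delta_j .
\end{equation}
So the number of components of $\cC_n^\Gamma$ of dimension $2k$ is $\Theta_\Gamma[n-|\Gamma|k]$.

For $\Gamma=\mu_m$, the vectors $\bd$ with $k=0$ are the classes $\sum_{(i,j)\in\kappa}\chi^{i-j}$. Here $\chi$ is the standard character and $\kappa$ is an $m$-core, that is, a partition with no hook of length $m$. This is the usual bijection between $m$-cores and the root lattice of type $A_{m-1}$ \cite{GKS}. We also need the main theorem of \cite{CEET}, for the parameter $\lambda=\delta$, which is orthogonal to no root of the McKay graph.

\begin{theorem}[\cite{CEET}]\label{thm:CEET}
For $\Gamma=\mu_m$, the group of $\Gamma$-equivariant automorphisms of $\CC\langle x,y\rangle$ fixing $xy-yx$ acts transitively on each nonempty quiver variety $\cC(\bd)$.
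\end{theorem}

For non-cyclic $\Gamma$, Bryan and Gyenge \cite{BG} express the generating series of the Euler characteristics of $\mathrm{Hilb}^n(\CC^2)^\Gamma$ both as a theta series and as an eta product. With $(E,F,V)$ as in Table~\ref{tab:groups}, their identity reads
\begin{equation}\label{eq:BG}
\frac{\Theta_\Gamma(q)}{\prod_{j\ge1}(1-q^{|\Gamma|j})^{r+1}}
=\prod_{j\ge1}\frac{(1-q^{2j})^2}{1-q^j}\cdot\prod_{j\ge1}\frac{1+q^{2Ej}}{(1-q^{2Fj})(1-q^{2Vj})}.
\end{equation}
By Gauss's identity, the first product on the right is $\sum_{t\ge0}q^{t(t+1)/2}$.

\begin{exam}
For the quaternion group $Q_8$ we find
\[
\Theta_{Q_8}(q)=1+q+q^3+3q^4+3q^5+q^6+3q^7+3q^8+\cdots.
\]
Thus $Q_8$ has no fixed point on $\cC_2$ and three fixed points on $\cC_4$. On $\cC_8$ its fixed locus consists of three points and a surface. This surface gives a two-parameter family of actions of $Q_8$ on $D_8$, and a two-parameter family of domains Morita equivalent to $A^{Q_8}$.
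\end{exam}

\section{Main results}

We can now assemble the proofs of the remaining statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:morita}, the map in (1) takes values in the stated set and is surjective. By Theorem~\ref{thm:lift}, the rings $D_c^\Gamma$ and $D_{c'}^\Gamma$ are isomorphic if and only if the pairs $(D_c,\Gamma)$ and $(D_{c'},\Gamma)$ are. By Proposition~\ref{prop:pairs}, this means $c'\in N_G(\Gamma)c$.

Conjugacy classes of subgroups of $G_n$ are the same as isomorphism classes of pairs $(D,H)$ with $D\cong D_n$. So (2) also follows from Proposition~\ref{prop:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The count of components is Proposition~\ref{prop:comp} together with \eqref{eq:n}.

Let $\Gamma=\mu_m$. By Theorem~\ref{thm:CEET}, the orbits of the centralizer are the components of $\cC_n^\Gamma$. These are indexed by the $m$-cores $\kappa$ with $n-|\kappa|\in m\NN$. The map $(x,y)\mapsto(y,-x)$ inverts $\Gamma$. It therefore replaces the representation on $\CC^n$ by its dual, and $\kappa$ by its transpose. Part (1) now follows from Lemma~\ref{lem:norm}(1).

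Part (2) follows from Lemma~\ref{lem:norm}(2). The normalizers in $\SL_2(\CC)$ are classical and are listed in Table~\ref{tab:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:which}]
The $m$-core of any partition of $n$ gives a component of $\cC_n^{\mu_m}$, so $\mu_m$ embeds in $G_n$.

Let $\Gamma$ be non-cyclic. By Theorem~\ref{thm:orbits}, $\cC_n^\Gamma$ is nonempty if and only if $\Theta_\Gamma[n-|\Gamma|k]\ne0$ for some $k\ge0$. This says that $q^n$ occurs on the left of \eqref{eq:BG}. All factors on the right have nonnegative coefficients, and the exponents occurring there form the set $\Sigma_\Gamma$. In the same way, a component of positive dimension exists if and only if $n-|\Gamma|\in\Sigma_\Gamma$. Since $W_\Gamma$ is finite, the orbit set is uncountable in that case and finite otherwise.

Finally, $\Sigma_{Q_8}=\NN\setminus\{2\}$, so $Q_8$ gives uncountably many classes exactly when $n\ge8$ and $n\ne10$. Every other non-cyclic $\Gamma$ has order at least $12$, so it gives finitely many classes for $n\le10$.
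\end{proof}

\begin{corollary}\label{cor:elementary}
For $m>\max\{n,2\}$, the group $G_n$ has exactly $\frac12\phi(m)\,p(n)$ conjugacy classes of elements of order $m$, where $\phi$ is Euler's function and $p$ is the partition function. Hence the groups $G_n$, $n\ge1$, are pairwise not elementarily equivalent.
\end{corollary}

\begin{proof}
By Alev's theorem and Lemma~\ref{lem:norm}(1), the elements of order $m$ in $G$ fall into $\frac12\phi(m)$ classes, represented by the generators of $\mu_m$ up to inversion. For each generator, the corresponding classes in $G_n$ are the orbits of its centralizer on $\cC_n^{\mu_m}$. As $m>n$, every partition of $n$ is an $m$-core. So this locus consists of $p(n)$ points, each of which is a component $\cC(\bd)$ and is fixed by the centralizer.

Having exactly a given finite number of classes of elements of order $m$ is a first-order property of groups, and $p(n)$ is strictly increasing for $n\ge1$.
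\end{proof}

\section*{Appendix: the non-cyclic groups}

Table~\ref{tab:groups} lists the binary dihedral groups $Q_{4m}$, of order $4m$, and the binary tetrahedral, octahedral and icosahedral groups. The last column is the set of $n$ for which $\Gamma$ does not embed in $G_n$.

To check this column, note that the semigroup $\langle2E,2F,2V\rangle$ contains $4\NN$ in the binary dihedral case. In the other three cases it is $4\langle2,3\rangle$, $4\langle3,4\rangle$ and $4\langle6,10,15\rangle$. One then treats each residue class modulo $4$ separately. The triangular numbers in the four classes begin with $0,28,36$; \ $1,21,45$; \ $6,10,66$; \ and $3,15,55$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|p{6.3cm}|}
\hline
$\Gamma$ & $(E,F,V)$ & $N_{\SL_2(\CC)}(\Gamma)$ & $W_\Gamma$ & $\NN\setminus\Sigma_\Gamma$\\ \hline
$Q_8$ & $(2,2,2)$ & $2O$ & $S_3$ & 2\\ \hline
$Q_{4m}$, $m\ge3$ & $(m,2,m)$ & $Q_{8m}$ & $\ZZ/2$ & 2\\ \hline
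$2T$ & $(6,4,4)$ & $2O$ & $\ZZ/2$ & 2, 4, 5, 7\\ \hline
$2O$ & $(12,8,6)$ & $2O$ & $1$ & 2, 4, 5, 7, 8, 9, 11, 14, 20, 23\\ \hline
$2I$ & $(30,20,12)$ & $2I$ & $1$ & 2, 4, 5, 7, 8, 9, 11, 12, 13, 14, 16, 17, 18, 19, 20, 22, 23, 26, 29, 31, 32, 33, 35, 37, 38, 42, 44, 47, 53, 56, 57, 59, 62, 71, 77\\ \hline
\end{tabular}
\vspace{8pt}
\caption{The non-cyclic finite subgroups of $\SL_2(\CC)$.}\label{tab:groups}
\end{table}

When $\Gamma$ is non-cyclic and $\cC_n^\Gamma$ is finite, Burnside's lemma gives the number of conjugacy classes as
\[
\frac1{|W_\Gamma|}\sum_{w\in W_\Gamma}\Theta_{\langle\Gamma,w\rangle}[n].
\]
Table~\ref{tab:counts} records the first values, together with those for two cyclic groups.

\begin{table}[ht]
\begin{tabular}{|c|ccccccccccc|}
\hline
$n$ & 0&1&2&3&4&5&6&7&8&9&10\\ \hline
$\mu_2$ & 1&1&1&2&1&2&2&2&2&2&3\\
$\mu_3$ & 1&1&1&1&2&2&2&2&3&3&3\\
$Q_8$ & 1&1&0&1&1&1&1&1&$\infty$&$\infty$&2\\
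$Q_{12}$ & 1&1&0&1&1&1&2&2&2&3&3\\
$2T$ & 1&1&0&1&0&0&1&0&1&1&1\\
$2O$, $2I$ & 1&1&0&1&0&0&1&0&0&0&1\\ \hline
\end{tabular}
\vspace{8pt}
\caption{Number of conjugacy classes of subgroups of $G_n$ of a given type.}\label{tab:counts}
\end{table}

\end{document}
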